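\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Fs}{F_{\star\alpha}}
\newcommand{\fs}{f_{\star\alpha}}
\newcommand{\ha}{\hat\alpha}

\title{A short real-variable proof of self-similar spreading\\
in a merging-splitting model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Niethammer and Pego (\emph{J.~Stat.~Phys.}~175 (2019) 1311) proved that, in a merging-splitting model of animal group size, distributions with a power-law tail and infinite mean approach a self-similar form. The limiting density is completely monotone and obeys a power law at each end. We give a short, self-contained proof of this result for both discrete and continuous sizes. A single explicit time step for the Bernstein transform preserves both order and mixtures of exponentials. The profile is then a decreasing limit of rescaled solutions, and no phase-plane analysis, energy estimate or complex function theory is needed.
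\end{abstract}

\noindent{\bf Key words:} Coagulation-fragmentation, self-similarity, heavy tails, complete monotonicity, comparison principle.

\medskip
\noindent{\bf AMS Subject classification:} 45J05, 44A10, 92D50.

\section{Introduction}

Niwa's work on fish schools \cite{Niwa} leads to coagulation-fragmentation equations in which groups merge and split at rates independent of their size. Degond, Liu and Pego \cite{DLP} showed that solutions with finite first moment tend to equilibrium. For data with a power-law tail and infinite first moment, Liu, Niethammer and Pego \cite{LNP} proved that sizes grow exponentially and that the rescaled distribution converges to a self-similar profile. They also determined the shape of this profile. Our purpose is to give a simpler proof of these results, Theorems 4.1--4.3 of \cite{LNP}.

As in \cite{DLP,LNP}, we work with the equation for the Bernstein transform,
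\begin{equation}\label{e:U}
\partial_tU=Q(U):=2\calA U-U-U^2,\qquad (\calA U)(s)=\int_0^1U(sr)\,dr .
\end{equation}
The proof in \cite{LNP} combines three separate arguments. A candidate profile and its asymptotics come from an orbit joining a saddle to a node in a phase plane. A comparison principle comes from an $L^2$ estimate and Hardy's inequality. Complete monotonicity comes from the representation theorem for Pick functions and a propagation theorem of \cite{DLP}. We use instead the explicit approximate time step
\begin{equation}\label{e:T}
T_hU=(1-h)\,\frac{U}{1+hU}+2h\,\calA U,\qquad 0<h<1 .
\end{equation}
This map is increasing and concave in $U\ge0$, and the intermediate value theorem shows that it preserves transforms of mixtures of exponentials. As a result, the rescaled solution with initial value $s^\alpha$ decreases to a nonzero limit. This one limit gives the existence of the profile, its complete monotonicity and its attractivity. The small-size exponent is then found by factoring a quadratic.

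Several ingredients have earlier sources. From \cite{LNP} we keep the idea of trapping a solution between two dilates of a reference solution, the treatment of the zeroth moment, and the use of Tauberian theorems. The initial value $s^\alpha$ is mentioned there in Remark~8.1. Propagating complete monotonicity through a time discretization is an idea of \cite[Sec.~6]{DLP}, where the scheme is implicit and is analyzed with Pick functions. The closure property behind \eqref{e:T} is known in queueing theory as the preservation of complete monotonicity under geometric compounding \cite{Keilson,Szekli}; we prove it by the classical interlacing argument. In the variable $\log s$, equation \eqref{e:U} is of Fisher--KPP type, and descent from an exponential supersolution is a standard way to construct traveling waves for such equations \cite{Diekmann,Weinberger}.

When the initial distribution is a probability measure, $1-U$ solves a kinetic equation of the type studied by Bobylev, Cercignani and Gamba \cite{BCG} and by Bassetti and Ladelli \cite{BL}. Their general theories offer another route to existence and convergence in that case. To our knowledge they do not give complete monotonicity or the exact small-size asymptotics, and we do not use them.

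Sections \ref{s:models} and \ref{s:prelim} set up the models and the tools, and section~\ref{s:main} states the theorems. The proof occupies sections \ref{s:step}--\ref{s:asym}. It invokes no result from \cite{DLP} or \cite{LNP}.

\section{Models D and C and their transforms}\label{s:models}

We state both models in weak form, with the normalization of \cite{LNP}. In each, a \emph{solution} is a family of finite nonnegative measures $F_t$ on $(0,\infty)$, $t\ge0$, such that for every admissible test function $\varphi$ the integral $\int\varphi\,dF_t$ is continuous in $t$ and satisfies the stated identity in time-integrated form. We write
\[
F_t(x)=F_t((0,x]),\qquad m_0(t)=F_t(\infty),\qquad
\breve F_t(s)=\int(1-e^{-sx})\,F_t(dx),
\]
and call $\breve F_t$ the Bernstein transform. The reductions to \eqref{e:U} below are due to \cite{DLP}.

\subsection{Discrete sizes}

In {\bf Model D}, $F_t=\sum_{i\ge1}f_i(t)\delta_i$, the coagulation kernel is $2$, and the fragmentation kernel is $2/(i+j+1)$. That is, for every bounded sequence $(\varphi_i)$,
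\begin{equation}\label{e:D}
\frac d{dt}\sum_i\varphi_if_i
=\sum_{i,j}(\varphi_{i+j}-\varphi_i-\varphi_j)f_if_j
+\sum_i\Big(\frac2{i+1}\sum_{j=1}^i\varphi_j-\varphi_i\Big)f_i .
\end{equation}
Take $\varphi_i=1-(1-s)^i$ with $s\in[0,1]$. Then $\varphi_{i+j}-\varphi_i-\varphi_j=-\varphi_i\varphi_j$, and summing a geometric series gives
\[
\frac1{i+1}\sum_{j=1}^i\varphi_j=\int_0^1\big(1-(1-sr)^i\big)\,dr .
\]
Hence $U(s,t)=\sum_i(1-(1-s)^i)f_i(t)$ satisfies \eqref{e:U} for $s\in[0,1]$.

\subsection{Continuous sizes}

In {\bf Model C} the kernels are $2$ and $2/(x+y)$. That is, for every $\varphi\in C[0,\infty]$,
\begin{equation}\label{e:C}
\begin{split}
\frac d{dt}\int\varphi\,dF_t
={}&\iint\big(\varphi(x+y)-\varphi(x)-\varphi(y)\big)F_t(dx)F_t(dy)\\
&+\int\Big(2\int_0^1\varphi(rx)\,dr-\varphi(x)\Big)F_t(dx).
\end{split}
\end{equation}
For $\varphi(x)=1-e^{-sx}$ this is exactly \eqref{e:U} for $U(s,t)=\breve F_t(s)$.

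In both models $U$ is separately continuous and monotone in $s$, hence jointly continuous. So it solves \eqref{e:U} as an ordinary differential equation in $C[0,1]$, and for Model C in $C[0,\bar s]$ for every $\bar s>0$. Moreover
\begin{equation}\label{e:sigma}
\breve F_t(s)=U(\sigma(s),t),\qquad \sigma(s)\sim s\quad\text{as }s\to0,
\end{equation}
where $\sigma(s)=1-e^{-s}$ for Model D and $\sigma(s)=s$ for Model C. Finally, $\varphi\equiv1$ gives $m_0'\le m_0-m_0^2$ in both models, so that
\begin{equation}\label{e:m0}
\limsup_{t\to\infty}m_0(t)\le1 .
\end{equation}

\section{Preliminaries}\label{s:prelim}

We use two textbook facts about a measure $G$ on $[0,\infty)$ whose Laplace transform $\omega(s)$ is finite for $s>0$. Here $G(x)=G([0,x])$.

\medskip\noindent
\emph{Continuity theorem} \cite[XIII.1]{Feller}. If the Laplace transforms of measures $G_n$ converge to $\omega(s)$ for all $s>0$, then $G_n(x)\to G(x)$ at every continuity point of $G$.

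\medskip\noindent
\emph{Karamata's theorem} \cite[XIII.5]{Feller}, \cite[Sec.~1.7]{BGT}. Let $c,\rho>0$. Then $\omega(s)\sim cs^{-\rho}$ as $s\to0$ if and only if $G(x)\sim cx^\rho/\Gamma(1+\rho)$ as $x\to\infty$. If $G$ has a monotone density $g$, these imply $g(x)\sim cx^{\rho-1}/\Gamma(\rho)$. The same statements hold with $s\to\infty$ and $x\to0$.

\medskip
A smooth function $f$ on $(0,\infty)$ is \emph{completely monotone} if $(-1)^nf^{(n)}\ge0$ for all $n\ge0$. The basic example is the density $be^{-bx}$, whose Bernstein transform is $s/(s+b)$. Let $\calE$ be the convex cone of functions
\begin{equation}\label{e:E}
U(s)=\int_{[0,\infty]}\frac{(1+b)s}{s+b}\,\mu(db),\qquad s>0,
\end{equation}
where $\mu$ is a finite nonnegative measure and the integrand is $s$ at $b=\infty$. These are the complete Bernstein functions of \cite{SSV}, but we need only the formula \eqref{e:E}.

Members of $\calE$ are smooth, nonnegative and nondecreasing. The integrand is continuous in $b$ on the compact interval $[0,\infty]$, and $\mu$ has mass $U(1)$. By Helly's selection theorem, $\calE$ is therefore closed under finite pointwise limits of sequences. Approximating $\mu$ weakly by finitely supported measures shows that every member is a pointwise limit of sums
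\begin{equation}\label{e:sum}
\sum_{j=1}^n\frac{a_js}{s+b_j},\qquad a_j>0,\quad 0<b_1<\dots<b_n .
\end{equation}

\begin{lemma}\label{l:E}
\begin{itemize}
\item[(i)] $s^\alpha\in\calE$ for $0<\alpha<1$.
\item[(ii)] If $U\in\calE$ and $c,h>0$, then $U(c\,\cdot)$, $\calA U$ and $U/(1+hU)$ belong to $\calE$.
\item[(iii)] If $U\in\calE$ is bounded and $U(0^+)=0$, then $U$ is the Bernstein transform of a completely monotone density with integral $U(\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By scaling, $\int_0^\infty\frac s{s+b}\,b^{\alpha-1}db$ is a positive multiple of $s^\alpha$.

(ii) Dilations preserve the sums \eqref{e:sum}, hence preserve $\calE$. Riemann sums then give $\calA U\in\calE$. For the last claim we may assume that $U$ is a sum \eqref{e:sum}, viewed as a rational function on the real line. Away from the poles, $U'>0$. On each of the $n$ intervals
\[
(-b_n,-b_{n-1}),\ \dots,\ (-b_2,-b_1),\ (-b_1,0),
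\]
$U$ rises from $-\infty$ to $+\infty$ or to $0$. So each contains a simple zero $-d_j$ of $1+hU$. There are no other zeros, since $1+hU$ is a quotient of polynomials of degree $n$. The function $U/(1+hU)$ is bounded at infinity and vanishes at $0$, so its partial fraction expansion is
\[
\frac{U(s)}{1+hU(s)}=\sum_{j=1}^n\frac1{h^2U'(-d_j)}\Big(\frac1{d_j}-\frac1{s+d_j}\Big).
\]
This again has the form \eqref{e:sum}.

(iii) The hypotheses exclude atoms of $\mu$ at $\infty$ and at $0$. By Tonelli's theorem, the required density is $\int_{(0,\infty)}(1+b)\,be^{-bx}\,\mu(db)$.
\end{proof}

\section{Main results}\label{s:main}

The following are Theorems 4.1--4.3 of \cite{LNP}. Throughout, $\alpha\in(0,1)$ and $\lambda>0$.

\begin{theorem}[Self-similar solutions]\label{t:exist}
There is exactly one pair, consisting of a real number $\beta$ and a probability measure $\Fs$ on $(0,\infty)$, such that
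\begin{equation}\label{e:ss}
F_t(x)=\Fs(\lambda xe^{-\beta t})
\end{equation}
solves Model C and
\begin{equation}\label{e:tail}
\int_0^xy\,\Fs(dy)\sim\frac{\alpha}{\Gamma(2-\alpha)}\,x^{1-\alpha},\qquad x\to\infty .
\end{equation}
The rate is
\begin{equation}\label{e:beta}
\beta=\frac{1-\alpha}{\alpha(1+\alpha)} .
\end{equation}
The measure $\Fs$ has a completely monotone density $\fs$, and
\begin{equation}\label{e:asym}
\fs(x)\sim\frac{\alpha\,x^{-\alpha-1}}{\Gamma(1-\alpha)}\quad(x\to\infty),\qquad
\fs(x)\sim\frac{\hat c\,x^{\ha-1}}{\Gamma(\ha)}\quad(x\to0).
\end{equation}
Here $\ha\in(0,\frac13)$ and $\hat c\in(0,\infty)$ are determined by
\begin{equation}\label{e:hat}
\beta=\frac{1-3\ha}{\ha(1-\ha)},\qquad
\hat c=\lim_{s\to\infty}s^{\ha}\big(1-\breve F_{\star\alpha}(s)\big).
\end{equation}
\end{theorem}

The statement in the arXiv version of \cite{LNP} has $\Gamma(-\ha)$ in place of $\Gamma(\ha)$. This is a misprint, and the proof given there yields $\Gamma(\ha)$.

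\begin{theorem}[Convergence for Model C]\label{t:C}
Let $F_t$ be a solution of Model C with
\begin{equation}\label{e:data}
\int_0^xy\,F_0(dy)\sim\frac{\alpha\lambda^{-\alpha}}{\Gamma(2-\alpha)}\,x^{1-\alpha},\qquad x\to\infty .
\end{equation}
Then $F_t(xe^{\beta t})\to\Fs(\lambda x)$ as $t\to\infty$, for every $x\in[0,\infty]$.
\end{theorem}

\begin{theorem}[Convergence for Model D]\label{t:D}
Let $F_t=\sum_kf_k(t)\delta_k$ be a solution of Model D that satisfies \eqref{e:data}. Then for every $x\in[0,\infty]$,
\[
\sum_{1\le k\le xe^{\beta t}}f_k(t)\to\Fs(\lambda x),\qquad t\to\infty .
\]
\end{theorem}

In section~\ref{s:step} we transfer the properties of $T_h$ to the flow of \eqref{e:U}. We construct $\Fs$ in section~\ref{s:profile} and prove convergence to it, for both models at once, in section~\ref{s:conv}. The proof of Theorem~\ref{t:exist} is finished in section~\ref{s:asym}. From now on $\beta$ is the number \eqref{e:beta}, and
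\[
\kappa=\alpha\beta=\frac2{1+\alpha}-1,\qquad w_0(s)=s^\alpha .
\]

\section{Comparison principle from an explicit time step}\label{s:step}

\begin{proposition}\label{p:step}
Let $\bar s>0$ and $0\le U_0\in C[0,\bar s]$. Then \eqref{e:U} has a unique solution $U(t)=S_tU_0$ in $C[0,\bar s]$ with initial value $U_0$. It exists for all $t\ge0$, depends continuously on $U_0$, and satisfies
\begin{equation}\label{e:product}
S_tU_0=\lim_{n\to\infty}(T_{t/n})^nU_0\qquad\text{uniformly on }[0,\bar s].
\end{equation}
\end{proposition}

\begin{proof}
The map $Q$ is Lipschitz on bounded subsets of $C[0,\bar s]$. Picard's theorem gives a unique maximal solution, depending continuously on $U_0$. Fix $t>0$ in its interval of existence, and put $h=t/n<1$ and $V_k=T_h^kU_0$ for $k\le n$. By \eqref{e:T},
\[
0\le V_k\le(1+h)^k\|U_0\|\le e^t\|U_0\|,
\]
and
\[
V_{k+1}-V_k-hQ(V_k)=h^2\,\frac{V_k^2(1+V_k)}{1+hV_k}=O(h^2).
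\]
The exact solution likewise satisfies $U(kh+h)-U(kh)-hQ(U(kh))=O(h^2)$. So the errors $e_k=\|V_k-U(kh)\|$ obey $e_0=0$ and $e_{k+1}\le(1+Ch)e_k+Ch^2$, with $C$ independent of $k$ and $n$. Hence $e_n=O(h)$, which proves \eqref{e:product}. In particular $0\le U(t)\le e^t\|U_0\|$, so the solution is global.
\end{proof}

The map $T_h$ commutes with dilations of $s$ and with restriction to a shorter interval $[0,\delta]$. Hence so does $S_t$, and $S_t$ also acts on nonnegative continuous functions on $[0,\infty)$.

\begin{corollary}\label{c:flow}
Let $U,V\ge0$ be continuous and let $t\ge0$.
\begin{itemize}
\item[(i)] If $U\le V$ on $[0,\delta]$, then $S_tU\le S_tV$ on $[0,\delta]$.
\item[(ii)] $S_t(\theta U)\ge\theta S_tU$ for $0\le\theta\le1$.
\item[(iii)] $S_tw_0\le e^{\kappa t}w_0$.
\item[(iv)] If $U\in\calE$, then $S_tU\in\calE$.
\end{itemize}
\end{corollary}

\begin{proof}
It is clear from \eqref{e:T} that $T_h$ preserves order and that $T_h(\theta U)\ge\theta T_hU$. Since $\calA w_0=w_0/(1+\alpha)$, we have $T_h(cw_0)\le(1+\kappa h)cw_0$ for $c\ge0$. By Lemma~\ref{l:E}(ii), $T_h$ preserves $\calE$. Now iterate and use \eqref{e:product}.
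\end{proof}

\begin{remark}
By Bernstein's theorem, an integrable completely monotone density is a mixture of exponential densities, so its transform lies in $\calE$. Part (iv) and Lemma~\ref{l:E}(iii) thus show that Model C preserves complete monotonicity. This supplies the argument without the representation theorem for Pick functions that was asked for in \cite[Remark~8.2]{LNP}.
\end{remark}

\section{The self-similar profile as a decreasing limit}\label{s:profile}

Define the rescaled flow by $(R_tU)(s)=(S_tU)(se^{-\beta t})$, and set $w_t=R_tw_0$. Because $S_t$ commutes with dilations, $R_t$ is an order-preserving semigroup.

\begin{proposition}\label{p:profile}
As $t\to\infty$, $w_t$ decreases to a limit $u$, locally uniformly on $[0,\infty)$. The function $u(se^{\beta t})$ solves \eqref{e:U}, and
\begin{equation}\label{e:bounds}
\frac{s^\alpha}{1+s^\alpha/\kappa}\le u(s)\le\min(s^\alpha,1).
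\end{equation}
Moreover, $u$ is the Bernstein transform of a probability measure $\Fs$ with a completely monotone density $\fs$.
\end{proposition}

\begin{proof}
1. Corollary~\ref{c:flow}(iii) says that $w_\tau\le w_0$ for all $\tau\ge0$. Applying $R_t$ gives $w_{t+\tau}\le w_t$. So $w_t$ decreases to a limit $u$ with $0\le u\le s^\alpha$. By Lemma~\ref{l:E} and Corollary~\ref{c:flow}(iv), each $w_t$ lies in $\calE$, and hence so does $u$. In particular $u$ is continuous on $[0,\infty)$, and the convergence is locally uniform by Dini's theorem.

Letting $t\to\infty$ in $R_\tau w_t=w_{t+\tau}$ gives $R_\tau u=u$, that is, $S_\tau u(s)=u(se^{\beta\tau})$. Differentiating at $\tau=0$, we obtain
\begin{equation}\label{e:profile}
\beta su'=2\calA u-u-u^2 .
\end{equation}

2. Let $W(s,t)=S_tw_0(s)$. The constant $1$ is a stationary solution and $w_0\le1$ on $[0,1]$, so $W(s,t)\le1$ for $s\le1$. Therefore $u\le1$.

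For $0<r\le1$, dilation invariance and Corollary~\ref{c:flow}(ii) give
\[
W(rs,t)=S_t(r^\alpha w_0)(s)\ge r^\alpha W(s,t).
\]
Thus $\calA W\ge W/(1+\alpha)$, and so $\partial_tW\ge\kappa W-W^2$. For fixed $s>0$ it follows that $W$ stays positive and $\partial_t(1/W)\le1-\kappa/W$. Integrating,
\[
1/W(s,t)\le e^{-\kappa t}s^{-\alpha}+1/\kappa .
\]
This says $1/w_t(s)\le s^{-\alpha}+1/\kappa$, and \eqref{e:bounds} follows.

3. By \eqref{e:bounds}, $m=u(\infty)$ lies in $(0,1]$. By \eqref{e:profile}, $\beta su'(s)\to m-m^2$ as $s\to\infty$. Since $u$ is bounded, this limit is zero, so $m=1$. Lemma~\ref{l:E}(iii) now provides $\Fs$ and $\fs$.
\end{proof}

\section{Convergence for data with power-law tails}\label{s:conv}

\begin{proof}[Proof of Theorems~\ref{t:C} and \ref{t:D}]
Let $\Fs$ be the measure just constructed, and let $U$ be as in section~\ref{s:models}, for either model. The derivative $\breve F_0'$ is the Laplace transform of $xF_0(dx)$. By \eqref{e:data} and Karamata's theorem, $\breve F_0'(s)\sim\alpha\lambda^{-\alpha}s^{\alpha-1}$ as $s\to0$. Integrating and using \eqref{e:sigma}, we get $U(s,0)\sim(s/\lambda)^\alpha$.

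Fix $0<c_-<1/\lambda<c_+$. Then $w_0(c_-s)\le U(s,0)\le w_0(c_+s)$ on some interval $[0,\delta]$ with $0<\delta\le1$. By Corollary~\ref{c:flow}(i),
\[
w_t(c_-se^{\beta t})\le U(s,t)\le w_t(c_+se^{\beta t}),\qquad 0\le s\le\delta,\quad t\ge0 .
\]
Given $z>0$, take $s=\sigma(ze^{-\beta t})$. As $t\to\infty$ we have $s\to0$ and $se^{\beta t}\to z$, so the two bounds tend to $u(c_-z)$ and $u(c_+z)$. Letting $c_\pm\to1/\lambda$, we conclude that
\begin{equation}\label{e:limit}
\breve F_t(ze^{-\beta t})\to u(z/\lambda),\qquad z>0 .
\end{equation}

Since $m_0(t)\ge\breve F_t(ze^{-\beta t})$ for every $z$, and $u(\infty)=1$, we have $\liminf m_0(t)\ge1$. With \eqref{e:m0} this gives $m_0(t)\to1$, which is the assertion for $x=\infty$.

The measure with distribution function $F_t(xe^{\beta t})$ has Laplace transform $m_0(t)-\breve F_t(ze^{-\beta t})$. By \eqref{e:limit} this tends to $1-u(z/\lambda)$, the Laplace transform of the measure with continuous distribution function $\Fs(\lambda x)$. The continuity theorem gives the assertion for all finite $x$.
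\end{proof}

\section{Asymptotics and uniqueness of the profile}\label{s:asym}

The polynomial $\beta\xi^2-(\beta+3)\xi+1$ is positive at $0$ and negative at $\frac13$ and at $1$. So it has roots $\ha\in(0,\frac13)$ and $\gamma>1$. The smaller root is the exponent in \eqref{e:hat}.

\begin{lemma}\label{l:large}
As $s\to\infty$, $s^{\ha}(1-u(s))$ has a limit $\hat c\in(0,\infty)$.
\end{lemma}

\begin{proof}
Put $p=1-u$, $q=\calA p$ and $D=s\,d/ds$. Since $p$ is the Laplace transform of $\fs$, both $p$ and $q$ are positive and tend to $0$ at infinity. We have $p=(D+1)q$, and \eqref{e:profile} reads $(\beta D+3)p-2q=p^2$. Together these give
\[
\beta(D+\ha)(D+\gamma)q=p^2 .
\]
Let $L=(D+\gamma)q=p+(\gamma-1)q$. Then $0<p\le L$ and $L\to0$, and
\begin{equation}\label{e:L}
0\le D\log(s^{\ha}L)=\frac{p^2}{\beta L}\le\frac L\beta .
\end{equation}
The right-hand side is eventually below $\ha/2$, so $L=O(s^{-\ha/2})$. Hence $\int_1^\infty L\,ds/s<\infty$, and \eqref{e:L} shows that $s^{\ha}L$ increases to a limit $\ell\in(0,\infty)$. Since $D(s^\gamma q)=s^\gamma L$, l'H\^opital's rule gives $s^{\ha}q\to\ell/(\gamma-\ha)$. Therefore
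\[
s^{\ha}p=s^{\ha}L-(\gamma-1)s^{\ha}q\to\frac{1-\ha}{\gamma-\ha}\,\ell>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exist}]
1. \emph{Existence.} Take $\Fs$ and its completely monotone density from Proposition~\ref{p:profile}. The probability measures \eqref{e:ss} have Bernstein transform $u(se^{\beta t}/\lambda)$, which solves \eqref{e:U}. So \eqref{e:C} holds for $\varphi=1-e^{-sx}$. It also holds for $\varphi\equiv1$, where both sides vanish. Polynomials in $e^{-x}$ are dense in $C[0,\infty]$, and the time-integrated identity is linear and continuous in $\varphi$. Hence \eqref{e:ss} solves Model C.

2. \emph{Asymptotics.} The monotone function $\fs$ has Laplace transform $1-u$. Lemma~\ref{l:large} and Karamata's theorem give \eqref{e:asym} as $x\to0$.

The monotone function $H(x)=1-\Fs(x)$ has Laplace transform $u(s)/s$, which is asymptotic to $s^{\alpha-1}$ as $s\to0$ by \eqref{e:bounds}. So $H(x)\sim x^{-\alpha}/\Gamma(1-\alpha)$ as $x\to\infty$. Since $\fs$ decreases, for $r>1$ we have
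\[
\frac{H(x)-H(rx)}{r-1}\le x\fs(x)\le\frac{H(x/r)-H(x)}{1-1/r}.
\]
Multiply by $\Gamma(1-\alpha)x^\alpha$, let $x\to\infty$, and then let $r\to1$. Both bounds tend to $\alpha$. This proves \eqref{e:asym} as $x\to\infty$, and \eqref{e:tail} follows by integration.

3. \emph{Uniqueness.} Suppose that $G(\lambda xe^{-\beta't})$ solves Model C, where $G$ is a probability measure on $(0,\infty)$ with the tail behavior \eqref{e:tail}. Its initial value satisfies \eqref{e:data}, so section~\ref{s:conv} gives
\[
G\big(\lambda xe^{(\beta-\beta')t}\big)\to\Fs(\lambda x)\quad\text{as }t\to\infty,\qquad 0<x<\infty .
\]
If $\beta'\ne\beta$, the limit on the left is identically $0$ or identically $1$. This is impossible, because $\Fs$ is a probability measure on $(0,\infty)$. Hence $\beta'=\beta$, and then $G=\Fs$.
\end{proof}

\end{document}
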